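\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HG}{\mathrm{HG}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Planar}{\mathcal{P}\mathit{lanar}}

\begin{document}

\begin{frontmatter}

\title{A short proof that some planar graph\\ has hat guessing number at least 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sages sit at the vertices of a graph $G$, and each receives a hat of one of $q$ colors. Every sage looks at his neighbors and names one color. The hat guessing number $\HG(G)$ is the largest $q$ for which the sages can ensure that somebody names the color of his own hat.

Latyshev and Kokhas found a planar graph with $\HG(G)\geq 22$. We give a short self-contained proof of their theorem, with 24 in place of 22. It applies one constructor three times and never leaves the classical game. In a closing remark we combine the same argument with their result on paths and obtain 34.
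\end{abstract}

\begin{keyword}
hat guessing game \sep hat guessing number \sep planar graphs \sep girth
\end{keyword}

\end{frontmatter}

\section{Introduction}

The \textsc{Hats} game began as a puzzle about players who all see each other. Butler et al.~\cite{BHKL} carried it over to arbitrary graphs. We need only its classical version. All graphs are finite, and $[q]=\{0,1,\dots,q-1\}$.

\begin{definition}
In the game with $q$ colors on a graph $G$, the vertices are called \emph{sages}. A \emph{strategy} prescribes to each sage one guess as a function of the colors of his neighbors. An adversary, who knows the strategy, chooses a \emph{hat placement} $c\colon V(G)\to[q]$. The strategy \emph{wins on} $c$ if the guess of some sage $v$ equals $c(v)$. The \emph{hat guessing number} $\HG(G)$ is the largest $q$ for which some strategy wins on all placements.
\end{definition}

Exact values are known for complete graphs, trees~\cite{BHKL}, cycles~\cite{Szc}, and large books and windmills~\cite{HIP}, among others. Let $\HG(\Planar)$ be the supremum of $\HG(G)$ over all planar graphs. Bosek et al.~\cite{BDFGM} conjectured that it equals~4. To our knowledge it is still open whether it is finite, although Bradshaw~\cite{Bra} proved finiteness for outerplanar graphs. The lower bound was raised to 6 by He and Li~\cite{HL}, to 12 by Alon and Chizewer~\cite{AC}, and to 14 and then 22 by Latyshev and Kokhas~\cite{LK14,LK22}. We know of no later improvement.

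The proof in~\cite{LK22} takes place in a more general game, where each sage has his own numbers of colors and guesses. It relies on \emph{constructors}, that is, theorems that make new winning games out of old ones. One constructor passes a hint along an edge and gives, by induction, a strategy on a path. A second substitutes this path into a game on a star, and the result into an edge. A third multiplies five copies of the game so obtained.

Our starting point is instead the proof of Alon and Chizewer, which is the closest earlier work. They attach many copies of $K_4$ to an edge $uv$ so that either an added sage is right, or $u$ and $v$ learn a short list containing their pair of colors. With 12 colors the list has at most five entries, and two sages can handle any five pairs~\cite{BDFGM,HL}. With 24 colors it may have eleven entries, which is too many in general. Our observation is that such a list still suffices when its entries are edges of a bipartite graph of large girth, and that this allows the construction to be iterated. In three rounds the bound on the length of the list goes from 11 to 8 to~4.

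In Section~2 we state this argument as a constructor. In Section~3 we apply it and prove that $\HG(\Planar)\geq 24$. The proof quotes no earlier result on the game.

\section{Constructors}

Fix the number of colors $q$. We view a pair $(a,b)\in[q]^2$ as the edge of $K_{q,q}$ joining the left vertex $a$ to the right vertex $b$. A set of pairs is thus a bipartite graph. Its \emph{girth} is the length of its shortest cycle, or $\infty$ if it has no cycles.

\begin{definition}
A set $A\subseteq[q]^2$ is \emph{winning} if there are a planar graph $G$, a \emph{marked edge} $uv$ of $G$, and a strategy on $G$ that wins on every placement $c$ with $(c(u),c(v))\in A$.
\end{definition}

If $[q]^2$ itself is winning, then $\HG(\Planar)\geq q$. The usual strategy for two sages provides our first winning sets.

\begin{example}\label{ex:sum}
If $q=2m$, then $[q]^2$ is the union of the $m$ winning sets
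\[
A_i=\{(a,b)\colon a+b\equiv 2i \text{ or } 2i+1 \pmod q\},\qquad i\in[m].
\]
Here $G$ is the single edge $uv$. Sage $u$ names $2i-c(v)$ and sage $v$ names $2i+1-c(u)$, both modulo $q$.
\end{example}

\subsection{Two sages with a short list}

The lists that two sages can handle are characterized in~\cite[Section~2]{HIP}. We need only a sufficient condition, which we prove directly.

\begin{lemma}\label{lem:list}
Let $S\subseteq[q]^2$ have fewer than $m$ edges and girth at least $2m/3$. Then two adjacent sages $u$, $v$, looking only at each other, can ensure that one of them is right whenever $(c(u),c(v))\in S$.
\end{lemma}

\begin{proof}
Suppose that $S$ has two distinct cycles, with edge sets $C$ and $D$. The symmetric difference $C\triangle D$ is nonempty and has all degrees even, so it also contains a cycle. Every edge of $C\cup D$ lies in exactly two of these three sets, whence
\begin{equation}\label{eq:cycles}
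|C|+|D|+|C\triangle D|=2|C\cup D|\leq 2|S|.
\end{equation}
The left side is at least $2m$, which contradicts $|S|<m$.

So $S$ has at most one cycle. Direct this cycle cyclically and the other edges of its component towards it. In each tree component direct all edges towards a chosen root. Now at most one edge leaves each vertex.

The color that a sage sees is a vertex of $K_{q,q}$: a right vertex for $u$, a left vertex for $v$. He names the head of the edge leaving this vertex, or 0 if there is no such edge. Let $(c(u),c(v))=(a,b)\in S$. If this edge is directed from $a$ to $b$, then $v$ is right. Otherwise $u$ is right.
\end{proof}

\subsection{Attaching pages to an edge}

Gluing two planar graphs along an edge gives a planar graph, since each of them can be drawn with that edge on its outer face. This is the only fact about planarity that we need. In the next proof, the idea of indexing the attached graphs by functions and the bound on the list are taken from~\cite{AC}.

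\begin{theorem}\label{thm:pages}
If $[q]^2$ is a union of $m$ winning sets, then every set $A\subseteq[q]^2$ of girth at least $2m/3$ is winning.
\end{theorem}

\begin{proof}
Let the sets $A_i$, $i\in[m]$, cover $[q]^2$, and let $A_i$ be winning with a planar graph $G_i$, a marked edge $xy$ and a strategy $\sigma_i$. Glue the graphs $G_i$ along $xy$ and call the result $H$.

Take a new edge $uv$. For every function $f\colon A\to[m]$ add a copy $H_f$ of~$H$, called a \emph{page}, and join its marked vertices $x_f$, $y_f$ to both $u$ and $v$ (fig.~\ref{fig:pages}). The resulting graph is planar: it consists of copies of $K_4$ glued along $uv$, with a copy of $H$ glued along each edge $x_fy_f$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\footnotesize]
\coordinate (u) at (0,2);    \coordinate (v) at (0,-2);
\coordinate (a) at (1,0);    \coordinate (b) at (3,0);
\coordinate (c) at (4.8,0);  \coordinate (d) at (6.6,0);
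\filldraw[fill=gray!20] (a) to[bend left=27] (b) to[bend left=27] (a);
\filldraw[fill=gray!20] (c) to[bend left=13] (d) to[bend left=13] (c);
\draw (u)--(v);
\foreach \p in {a,b,c,d} \draw (u)--(\p)--(v);
\foreach \p in {u,v,a,b,c,d} \fill (\p) circle (2pt);
\node[left] at (u) {$u$};    \node[left] at (v) {$v$};
\node[left] at (a) {$x_f$};  \node[right] at (b) {$y_f$};
\node at (2,0) {$H_f$};      \node at (4.05,0) {$\cdots$};
\end{tikzpicture}
\caption{Pages attached to the edge $uv$}
\label{fig:pages}
\end{figure}

We describe the strategy for placements $c$ in which the pair $e=(c(u),c(v))$ lies in $A$. The sages $x_f$ and $y_f$ see $e$. They compute $i=f(e)$ and play $\sigma_i$ in the copy of $G_i$ inside $H_f$. Every other sage of $H_f$ lies in the copy of exactly one $G_j$, and he always plays $\sigma_j$. Thus the whole copy of $G_{f(e)}$ in $H_f$ follows the strategy $\sigma_{f(e)}$.

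The sages $u$ and $v$ see all the $x_f$ and $y_f$. For each $f$ they find the least index $\tau(f)$ such that $(c(x_f),c(y_f))\in A_{\tau(f)}$. So they both know the list
\[
S=\{s\in A\colon f(s)\neq\tau(f)\text{ for all }f\}.
\]
We have $|S|<m$. Otherwise some $f$ would map $S$ onto $[m]$ and hence would take the value $\tau(f)$ on $S$. Since $S\subseteq A$, the girth of $S$ is at least $2m/3$. Let $u$ and $v$ play the strategy of Lemma~\ref{lem:list}, agreed in advance for each possible list.

If $e\in S$, then $u$ or $v$ is right. If $e\notin S$, then $f(e)=\tau(f)$ for some~$f$. In this case $(c(x_f),c(y_f))\in A_{f(e)}$, so a sage of the page $H_f$ is right.
\end{proof}

\begin{example}
For $q=12$, Example~\ref{ex:sum} gives $m=6$. As $K_{12,12}$ has girth~4, one application of the theorem recovers the bound $\HG(\Planar)\geq12$ of~\cite{AC}.
\end{example}

\section{Hat guessing number of planar graphs}

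\subsection{Splitting into graphs of large girth}

To apply the constructor again, we cover $K_{q,q}$ by a few graphs of large girth. The graphs below go back to Wenger~\cite{Wen}. For decompositions of this kind see Lazebnik and Woldar~\cite{LW}.

\begin{lemma}\label{lem:girth}
Let $p$ be a prime, $d\in\{2,3\}$ and $q\leq p^d$. Then $[q]^2$ is a union of $p^{d-1}$ sets of girth at least $2d+2$.
\end{lemma}

\begin{proof}
Deleting vertices does not decrease the girth, so assume that $q=p^d$. Identify each part of $K_{q,q}$ with $\FF_p\times\FF_p^{d-1}$. Give the edge between the left vertex $(x,\alpha)$ and the right vertex $(t,\beta)$ the label
\[
\alpha+\beta+x\cdot(t,\dots,t^{d-1})\in\FF_p^{d-1}.
\]
Suppose that all edges of a cycle
\[
(x_1,\alpha_1),\ (t_1,\beta_1),\ \dots,\ (x_r,\alpha_r),\ (t_r,\beta_r),
\qquad 2\leq r\leq d,
\]
have the same label; indices are read modulo $r$. Along edges with a given label, a vertex has only one neighbor with a given first coordinate. Hence $x_i\neq x_{i+1}$ and $t_i\neq t_{i+1}$. As $r\leq3$, the $t_i$ are pairwise distinct. We have
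\[
\sum_{i=1}^{r}(x_i-x_{i+1})\,(1,t_i,\dots,t_i^{d-1})=0,
\]
because the first coordinate telescopes and the others form the alternating sum of the labels around the cycle. But these $r\leq d$ Vandermonde vectors are linearly independent, a contradiction. So each of the $p^{d-1}$ label classes has girth at least $2d+2$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:main}
There is a planar graph $G$ with $\HG(G)\geq24$. In particular, $\HG(\Planar)\geq 22$.
\end{theorem}

\begin{proof}
Let $q=24$. We apply Theorem~\ref{thm:pages} three times.

1) By Example~\ref{ex:sum}, $[q]^2$ is a union of 12 winning sets. Hence all sets of girth at least 8 are winning.

2) Since $24\leq3^3$, Lemma~\ref{lem:girth} covers $[q]^2$ by 9 sets of girth at least 8. Hence all sets of girth at least 6 are winning.

3) Since $24\leq5^2$, Lemma~\ref{lem:girth} covers $[q]^2$ by 5 sets of girth at least 6. Hence all sets of girth at least 4 are winning, and $[q]^2$ is one of them.
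\end{proof}

\begin{remark}
Our graph consists of copies of $K_4$ glued along edges. It is very large, with $5^{576}$ pages in the last step, whereas the example in~\cite{LK22} has only 546 vertices.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is independent of~\cite{LK22}. If one does borrow a result from there, the same scheme gives $\HG(\Planar)\geq34$. The result is that the sages on the path $P_{2s}$ with $2s$ vertices win with $4s-2$ colors when each may make $s$ guesses \cite[Section~3.1]{LK22}. Take $s=9$ and $q=34$.

1) Letting every sage of $P_{18}$ name only his $i$-th guess, $i\in[9]$, we get nine ordinary strategies, and on each placement one of them wins. Repeat the proof of Theorem~\ref{thm:pages} with $m=9$ and $H=P_{18}$, joining all vertices of each page to $u$ and $v$. The graph is planar, because the join of an edge and a path is planar. The page $H_f$ plays strategy number $f(e)$, and $\tau(f)$ is the number of the first strategy that wins on the placement on $H_f$. It follows that all sets of girth at least 6 are winning.

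2) Since $34\leq7^2$, seven such sets cover $[q]^2$. With $m=7$, the list $S$ in the proof of Theorem~\ref{thm:pages} has at most six edges. If it has two cycles, then by~\eqref{eq:cycles} they are 4-cycles with two common edges, so they form a $K_{2,3}$. Otherwise the strategy of Lemma~\ref{lem:list} applies. Hence all sets without a $K_{2,3}$ are winning.

3) Identify each part of $K_{32,32}$ with $\FF_8\times(\FF_8/\FF_2)$, where the quotient is of additive groups. Label the edge between $(x,\alpha)$ and $(t,\beta)$ by $\alpha+\beta+xt\in\FF_8/\FF_2$. Within one label class, a common neighbor $(t,\beta)$ of distinct vertices $(x,\alpha)$ and $(x',\alpha')$ is determined by $t$, and $(x-x')t$ must lie in the two-element coset $\alpha'-\alpha$. This leaves at most two values of $t$. The labels are symmetric in the two parts, so none of the four classes contains a $K_{2,3}$. Split the remaining four vertices of $K_{34,34}$ into two adjacent pairs; the edges meeting one pair form a tree. Thus six winning sets cover $[q]^2$, and $[q]^2$ is winning by Theorem~\ref{thm:pages}.
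\end{remark}

\end{document}
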